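\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title[Random Walk Asymptotics on 3-Manifold Groups]{Absence of Phase Transitions for Random Walk Asymptotics on 3-Manifold Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60B15, 60J10; Secondary 20F65, 57K30}
\keywords{Random Walks, Return Probabilities, Gerl's Conjecture, 3-Manifold Groups, Acylindrical Actions}

\begin{abstract}
Let $M$ be a compact orientable 3-manifold with empty or toroidal boundary and without Sol summands. We prove Gerl's conjecture for $\pi_1(M)$: all symmetric, finitely supported random walks have the same local limit exponent. Apart from the virtually nilpotent groups, the return probabilities are asymptotic to $C\varrho^nn^{-3/2}$ if $M$ is not Seifert fibred, and of order $\varrho^nn^{-2}$ if it is. This includes the graph manifold groups, which are not relatively hyperbolic. The proof rests on a criterion for the $n^{-3/2}$-law that can be formulated on every acylindrically hyperbolic group.
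\end{abstract}

\maketitle

\section{Introduction}

This article concerns the return probabilities of random walks on a finitely generated group $\Gamma$. By a \emph{random walk} we mean a symmetric, aperiodic probability measure $\mu$ whose support is finite and generates $\Gamma$. (Walks of period two reduce to this case by passing to $\mu*\mu$.) Let $\mu^{(n)}$ be its $n$-th convolution power and $\varrho$ its spectral radius. Gerl \cite{gerl} conjectured that the exponent in a law $\mu^{(n)}(e)\sim C\varrho^nn^{-\alpha}$ depends only on $\Gamma$. Cartwright \cite{cart} refuted this on $\Z^d*\Z^d$ with $d\ge5$. Candellero and Gilch \cite{CG} then described the phase transitions on free products: depending on the weights, the walk either obeys an $n^{-3/2}$-law or inherits its law from one factor.

Two questions remain. On which groups is Gerl's conjecture true? And how can the exponent be determined when the group is far from a free product? Our main result answers both for 3-manifold groups.

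\begin{Th}\label{main}
Let $M$ be a compact, connected, orientable 3-manifold with empty or toroidal boundary. Assume that no prime summand of $M$ is a Sol manifold and that $\Gamma=\pi_1(M)$ is not virtually nilpotent. Let $\mu$ be any random walk on $\Gamma$.
\begin{itemize}
\item[(a)] If $M$ is not Seifert fibred, then $\mu^{(n)}(x)\sim C_x\,\varrho^n\,n^{-3/2}$ for all $x\in\Gamma$, with $C_x>0$.
\item[(b)] If $M$ is Seifert fibred, then $\mu^{(n)}(e)\asymp\varrho^n\,n^{-2}$.
\end{itemize}
\end{Th}

On virtually nilpotent groups the exponent is half the degree of growth, see \cite{woess}. So the exponent is an invariant of $\pi_1(M)$ whenever $M$ has no Sol summand. If $M$ has one, then (a) fails; see Section \ref{sec:ex}.

We derive (a) with the help of a general criterion. A \emph{quasi-tree} is a graph quasi-isometric to a tree. By Balasubramanya \cite{bal}, every acylindrically hyperbolic group has a Cayley graph as in the next theorem.

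\begin{Th}\label{general}
Suppose that the Cayley graph of $\Gamma$ with respect to a possibly infinite generating set is a quasi-tree, on which $\Gamma$ acts acylindrically and non-elementarily. Let $N_k$ be its ball of radius $k$ about $e$. If for every $k$ the series $\sum_n\varrho^{-n}\mu^{(n)}\one_{N_k}$ of convolution operators on $\ell^2(\Gamma)$ converges in norm, then $\mu^{(n)}(x)\sim C_x\varrho^nn^{-3/2}$ with $C_x>0$.
\end{Th}

\begin{Cor}\label{cortree}
Let $\Gamma$ act acylindrically and non-elementarily on a tree, without inversions, with finitely many orbits of edges and with amenable edge stabilizers. If the first return kernel of $\mu/\varrho$ to each vertex stabilizer has norm less than $1$, then $\mu^{(n)}(x)\sim C_x\varrho^nn^{-3/2}$ with $C_x>0$.
\end{Cor}

For free products this hypothesis corresponds to the case $\Psi(\bar\theta)<0$ of \cite{woess,CG}. The difficulty in Theorem \ref{main} is to verify it for \emph{every} $\mu$. The Seifert pieces have groups $F\times\Z$ with $F$ free. These lie at the critical dimension, like $\Z^4$, so the argument must detect a logarithmic divergence. Moreover, excursions into neighbouring pieces produce long jumps, whose tails can a priori be as heavy as those of a Cauchy distribution.

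We recall the earlier work. The $n^{-3/2}$-law is due to Lalley \cite{lalley} for free groups, to Gou\"ezel and Lalley \cite{GL} for surface groups, and to Gou\"ezel \cite{gou} for hyperbolic groups. Dussaule \cite{dus} proved it on relatively hyperbolic groups for walks that are spectrally non-degenerate along the parabolic subgroups. Dussaule and Gekhtman \cite{DG} showed that non-degeneracy is automatic for virtually abelian parabolics of rank at most $4$. These results cover the irreducible 3-manifolds whose pieces are all hyperbolic. Degenerate walks are studied in \cite{DPT1,DPT2}, and special walks on some amalgams in \cite{CS,dyk}. Graph manifold groups are not relatively hyperbolic \cite{BDM}. As far as we know, no local limit theorem valid for all walks was available for them, nor for any other acylindrically hyperbolic group that is not relatively hyperbolic.

We use several ideas from the literature. Systems of equations for hitting kernels come from Lalley \cite{lalley,lalley2}. The bound on spheres and the comparison of $G''$ with $(G')^3$ come from \cite{GL,gou}. Section \ref{sec:cusp} uses a finite-size criterion in the manner of Simon \cite{simon}. Quasimorphisms that vanish on neighbouring fibres were introduced by Hagen, Russell, Sisto and Spriano \cite{HRSS}. The link between rapid decay and return probabilities appears in \cite{CPS}.

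The paper is organized as follows. Section \ref{sec:RW} fixes notation and proves an a priori bound. Theorem \ref{general} and Corollary \ref{cortree} are proved in Section \ref{sec:tight}. Section \ref{sec:cusp} treats walks with long jumps along the cusps of a hyperbolic lattice, and Section \ref{sec:seifert} applies this to Seifert pieces. The proof of Theorem \ref{main} is completed in Section \ref{sec:rest}. Section \ref{sec:ex} contains examples and concluding remarks.

\section{Random Walks and Actions on Trees}\label{sec:RW}

We need a setting that is stable under passing to subgroups of finite index and to induced walks. Let a countable group $\Lambda$ act freely on a set $V$ with finitely many orbits, and let $O$ be a set of orbit representatives. A \emph{kernel} is a $\Lambda$-invariant function $A$ on $V\times V$. We write $\|A\|$ for its operator norm on $\ell^2(V)$ and $A|_E$ for its restriction to $E\times E$, and we put $\tau(A)=\sum_{o\in O}A(o,o)$. Thus $\tau(A_1\cdots A_m)$ is the sum of $A_1(x_1,x_2)\cdots A_m(x_m,x_1)$ over the orbits of $m$-tuples.

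A \emph{walk kernel} is a non-negative, symmetric, irreducible kernel $P$ with $\|P\|\le1$. The basic example is $P(x,y)=\mu(x^{-1}y)/\varrho$ on $V=\Gamma$. The weight of a path is the product of $P$ over its steps. For $\lambda\ge1$ set
\[
G_\lambda=\sum_{n\ge0}\lambda^{-n-1}P^n,\qquad G=G_1,\qquad B(\lambda)=\tau(G_\lambda^2).
\]
Here $G_\lambda^2$ is the operator product. If $\Lambda$ is finitely generated, then $P$ is bounded below by a positive constant on the edges of some connected invariant graph on $V$ with finitely many orbits of edges. We call this graph, together with the constant, a \emph{minorant} of $P$, and denote its path metric by $|x-y|$. The following facts are standard; compare \cite{woess}.

\begin{itemize}
\item[(F1)] If $|x-x'|$ is bounded, then $G_\lambda(x,y)\asymp G_\lambda(x',y)$, uniformly in $y$ and $\lambda\in[1,2]$. Hence neither the boundedness of $G|_E$ nor the finiteness of $\sum_{y\in E}G(o,y)^2$ changes when $E$ is replaced by a set at finite Hausdorff distance.
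\item[(F2)] For $a,b\in E\subset V$, let $P_{E,\lambda}(a,b)$ be the total weight of the paths of positive length from $a$ to $b$ with no interior point in $E$, where each interior point contributes an extra factor $\lambda^{-1}$. Put $P_E=P_{E,1}$. For $\lambda>1$ the operator $\lambda-P_{E,\lambda}$ is the Schur complement of $\lambda-P$ on $E$, and its inverse is $G_\lambda|_E$. Consequently $\|P_E\|\le1$ and $G|_E=\sum_nP_E^n$, and $G|_E$ is bounded if and only if $\|P_E\|<1$.
\item[(F3)] A non-negative kernel and its image on the quotient of $V$ by an amenable subgroup have the same norm. In particular, a bounded non-negative kernel has summable rows if $\Lambda$ is amenable.
\end{itemize}

Let $X$ be a connected invariant graph with vertex set $V$ and path metric $d$. It need not be locally finite. We say that $P$ is \emph{carried by} $X$ if $P(x,y)=0$ whenever $d(x,y)>1$. The action is \emph{acylindrical} if for every $r$ there are $R$ and $N$ such that, for any two points at distance at least $R$, at most $N$ group elements move both by at most $r$.

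\begin{Lemma}\label{sphere}
Let $\Lambda$ be finitely generated and act acylindrically and non-elementarily on the hyperbolic graph $X$. If the walk kernel $P$ is carried by $X$, then for all $o\in V$, $k\ge0$ and $\lambda\in(1,2]$,
\[
\sum_{d(o,y)=k}G(o,y)^2\le C\qquad\text{and}\qquad B(\lambda)\le C(\lambda-1)^{-1/2}.
\]
The constant depends on $P$ only through a minorant.
\end{Lemma}

\begin{proof}
Fix $\lambda\in(1,2]$. Put $|\gamma|=d(o,\gamma o)$ and $f(\gamma)=G_\lambda(o,\gamma o)/G_\lambda(o,o)$. This is a first passage weight, so $f(\gamma\gamma')\ge f(\gamma)f(\gamma')$. Also $f\le1$ and $f\in\ell^2(\Lambda)$. Let $s_k=\sum_{|\gamma|=k}f(\gamma)^2$.

Let $a_1,a_2,a_3$ be high powers of three independent loxodromic elements. For any $g,h\in\Lambda$ there is an $a=a_i$ such that the Gromov products $(g^{-1}o\cdot ao)_o$ and $(ho\cdot a^{-1}o)_o$ are at most a constant $C_0$, which is independent of the power. Then $go$ and $gao$ lie within $C_1$ of a geodesic from $o$ to $gaho$, with $C_1$ again independent of the power. Suppose that two such pairs $(g,h)$ and $(g',h')$, with the same $a$ and $|g|=|g'|$, give the same product. Then $g^{-1}g'$ moves both $o$ and $ao$ by at most $C_2$, where $C_2$ depends only on $C_1$ and $X$. For a high enough power, acylindricity shows that $(g,h)\mapsto gah$ has bounded multiplicity on $\{|g|=|h|=k\}$. As $|gah|=2k+O(1)$, we get $s_k^2\le C\sup_js_j$. The supremum is finite, so it is at most $C$.

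Balls in $X$ contain exponentially many orbit points. Hence some $\gamma$ in a fixed finite set has $f(\gamma)^2\le1/2$. Let $g_0$ be the Green function at $(o,o)$ of the walk killed at $\gamma o$. Then $G_\lambda(o,o)=g_0+f(\gamma)^2G_\lambda(o,o)$. Following a fixed path to $\gamma o$ after the last visit to $o$ gives $1\ge f(\gamma)\ge cg_0$. Thus $G_\lambda(o,o)\le2/c$. Letting $\lambda\downarrow1$ and using (F1) proves the first bound.

Now put $u=G_\lambda\delta_o$, $L=\lceil(\lambda-1)^{-1/2}\rceil$ and $\eta=\min\{d(o,\cdot)/L,1\}$. Since $\eta(o)=0$,
\[
(\lambda-1)\|\eta u\|^2\le\langle(\lambda-P)\eta u,\eta u\rangle=\tfrac12\sum_{x,y}P(x,y)u(x)u(y)\bigl(\eta(x)-\eta(y)\bigr)^2 .
\]
The right side is at most $L^{-2}\sum_{d(o,y)\le L}u(y)^2\le C/L$. Therefore $\|u\|^2\le CL$.
\end{proof}

Suppose next that the finitely generated group $\Lambda$ acts on a tree $T$, without inversions and with finitely many orbits of edges, and that $P$ has finite range for $|x-y|$. Choose an equivariant map from $V$ to the vertices of $T$. Let $T_x$ be the convex hull of the image of $\{y:|x-y|\le D\}$. We take $D$ so large that it exceeds the range of $P$ and that the finite trees $T_x$ cover $T$. For a vertex $v$ and an edge $e$ put
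\[
V_v=\{x:v\in T_x\},\qquad V_e=\{x:e\subset T_x\}.
\]
The stabilizers $\Lambda_v$ and $\Lambda_e$ have finitely many orbits on these sets, and each point lies in boundedly many of them. Since $P(x,y)>0$ implies $T_x\cap T_y\ne\emptyset$, a path from $V_u$ to $V_v$ visits, in order, the sets $V_e$ for the edges $e$ between $u$ and $v$.

For an edge $e=[u,v]$, the \emph{$u$-side} of $e$ consists of the points $x$ such that $T_x$ lies in the component of $T\setminus e$ containing $u$. For $a,b\in V_e$, let $K_{e,u}(a,b)$ be the total weight of the paths from $a$ to $b$ whose interior is non-empty and lies on the $u$-side. Then
\begin{equation}\label{Pv}
P_v:=P_{V_v}=P|_{V_v}+\sum_{e=[u,v]}K_{e,u}.
\end{equation}
For a subtree $Y$ let $V_Y=\bigcup_{v\in Y}V_v$ and $P_Y=P_{V_Y}$. Let $X_Y$ be the graph on $V_Y$ that joins two points if they lie in a common $V_v$ with $v\in Y$. It carries $P_Y$ and is equivariantly quasi-isometric to $Y$.

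\section{The Asymptotic Behaviour in the Tight Case}\label{sec:tight}

Throughout this section $\Lambda$ is finitely generated and acts acylindrically and non-elementarily on a quasi-tree $X$ with vertex set $V$. The walk kernel $P$ is carried by $X$. Write $[A]_k=A\one_{\{d\le k\}}$.

Let $\A$ be the set of kernels $A$ such that $|A|$ is the norm limit of its restrictions to finite unions of orbits of pairs. With the norm $\||A|\|$ this is a Banach algebra, and it contains every kernel dominated by one of its members. We call $P$ \emph{tight} if $[G]_k\in\A$ for all $k$. The hypothesis of Theorem \ref{general} implies tightness, once $\operatorname{supp}\mu$ is added to the generating set. That theorem is thus a special case of the following one.

\begin{Th}\label{tight}
If $P$ is tight and $\|P\|=1$, then $G_\lambda^2(x,y)\sim c(x,y)(\lambda-1)^{-1/2}$ as $\lambda\downarrow1$, with $c(x,y)>0$. In particular $B(1)=\infty$. If $P$ is also aperiodic, then $P^n(x,y)\sim C(x,y)n^{-3/2}$ with $C(x,y)>0$.
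\end{Th}

By the bottleneck property of quasi-trees \cite{man}, there is a $\Delta$ with the following two properties. First, the points of a ball that are adjacent to a given component of its complement form a set of diameter at most $\Delta$. Second, any three vertices have a \emph{centre}, which lies within $\Delta$ of every path joining two of them.

Fix any $K\ge2\Delta+1$. Let $\BB$ be the space of complex kernels in $\A$ that are supported on $\{d\le K\}$. By tightness, $Y_\lambda=[G_\lambda]_K$ is a continuous $\BB$-valued function of $\lambda\in[1,2]$. We shall find a closed system of equations for it.

Fix a root $o\in O$. Let $U_n$ and $S_n$ be the ball and the sphere of radius $n$ about $o$, and let $P_{m,n}$ be the block of $P$ on $S_m\times S_n$. For $x\in S_{n+1}$, let $I(x)\subset S_n$ be the set of points adjacent to the component of $X\setminus U_n$ that contains $x$. For $Y\in\BB$ near $Y_1$ define an operator $H_n(Y):\ell^2(S_n)\to\ell^2(S_{n+1})$ by
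\[
H_n(Y)(x,a)=\sum_{v\in I(x)}Y(x,v)\,(Y|_{I(x)})^{-1}(v,a)\quad\text{for }a\in I(x),
\]
and by $0$ for other $a$. Decomposing paths at their first visit to $U_n$ shows that $H_n(Y_\lambda)$ is the first entrance kernel to $U_n$, with a factor $\lambda^{-1}$ for each step.

Put $W=3[G]_K\in\A$. By (F2), the entries of $(G_\lambda|_{I(x)})^{-1}$ are bounded in modulus by those of $W$. The Neumann series of $(Y|_{I(x)})^{-1}$ about $Y_\lambda$ is therefore dominated by $\sum_m(W|Y-Y_\lambda|)^mW$. So all $H_n$ are holomorphic on one ball about $Y_1$. At $Y_\lambda$ the derivative is
\begin{equation}\label{dH}
H_n'(Z)(x,a)=\sum_{v\in I(x)}\Bigl(Z(x,v)-\sum_uH_n(x,u)Z(u,v)\Bigr)(G_\lambda|_{I(x)})^{-1}(v,a).
\end{equation}
The coefficient of $Z(u,v)$ in \eqref{dH} is at most $W(x,u)W(v,a)$ in modulus, and it vanishes unless $v\in S_n$.

Conditioning on the first step shows that $(\lambda,Y_\lambda)$ solves, for every root $o\in O$, the system
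\begin{equation}\label{system}
\begin{aligned}
(\lambda-P_{n,n}-P_{n,n+1}H_n)H_{n-1}&=P_{n,n-1}&&(n\ge1),\\
(\lambda-P_{0,0}-P_{0,1}H_0)\,Y(o,o)&=1,\\
H_{n-1}\cdots H_0\,Y(o,o)&=Y(\cdot,o)|_{S_n}&&(1\le n\le K),
\end{aligned}
\end{equation}
where $H_n=H_n(Y)$.

For $n\ge K$ let $M_n(\lambda,Y)=\lambda-P|_{U_n}-P_{n,n+1}H_n(Y)$, acting on $\ell^2(U_n)$. At $(\lambda,Y_\lambda)$ it is invertible with inverse $G_\lambda|_{U_n}$, also for $\lambda=1$. Near such a point define the kernel $\Phi_n(\lambda,Y)$ by
\[
\Phi_n(\lambda,Y)(x,o)=M_n(\lambda,Y)^{-1}(x,o)\,\one_{\{d(x,o)\le K\}},\qquad o\in O.
\]
The Neumann series of $M_n^{-1}$ is dominated by a series that converges in $\A$, because $G_\lambda|_{U_n}\le[G]_{2n}$. Hence $\Phi_n$ is holomorphic with values in $\BB$.

The first two lines of \eqref{system} imply that $M_n$ maps the vector with components $H_{m-1}\cdots H_0Y(o,o)$ on $S_m$, $0\le m\le n$, to $\delta_o$. So \eqref{system} implies $Y=\Phi_n(\lambda,Y)$, and the same implication holds for the linearized equations. The derivative of $\Phi_n$ in $Y$ at $(\lambda,Y_\lambda)$ is given by
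\begin{equation}\label{Ln}
L_nZ(x,o)=\sum_{a,b\in S_n}G_\lambda(x,a)\,\bigl(P_{n,n+1}H_n'(Z)\bigr)(a,b)\,G_\lambda(b,o),\qquad d(x,o)\le K.
\end{equation}

\begin{Lemma}\label{compact}
\textup{(a)} At $\lambda=1$, the operator $L_n$ on $\BB$ is compact for large $n$.

\textup{(b)} If $\lambda>1$ and $L_nZ=Z$ for all $n\ge K$, then $Z=0$.
\end{Lemma}

\begin{proof}
(a) By \eqref{dH} and \eqref{Ln} we can write $L_nZ(x,y)=\sum_{u,v}\kappa(x,y;u,v)Z(u,v)$ with an invariant function $\kappa$. It satisfies $|\kappa|\le W_n(x,u)W_n(v,y)$ for some $W_n\in\A$. It vanishes unless $d(x,y)\le K$, $d(u,v)\le K$ and $d(v,y)=n$.

Let $\mathcal F$ be a finite union of orbits of pairs. Restricting $\kappa$ to $(x,u),(v,y)\in\mathcal F$ changes $L_n$ by at most $2\|W_n\|\,\|W_n\one_{\mathcal F^c}\|$ in norm, which is as small as we like. We claim that the restricted operator has finite rank. Take $y=o\in O$. Then $v$ ranges over a finite set. Fix $v$, and suppose that $(x,u)$ and $(\gamma x,\gamma u)$ both occur. Then $\gamma$ moves $x$ and $u$ by at most $2K$, while $d(x,u)\ge n-2K$. For large $n$, acylindricity leaves finitely many $\gamma$. Thus all kernels in the range are supported on a fixed finite union of orbits.

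(b) The norms of $H_n'(Z)$ are bounded in $n$, and $G_\lambda(x,\cdot)\in\ell^2(V)$. So \eqref{Ln} tends to $0$ as $n\to\infty$, for each $x$ and $o$.
\end{proof}

\begin{Prop}\label{puiseux}
For some integer $q\geq1$, the function $Y_\lambda$ is a convergent power series in $(\lambda-1)^{1/q}$ with coefficients in $\BB$, for $\lambda\ge1$ near $1$.
\end{Prop}

\begin{proof}
Fix $n$ as in Lemma \ref{compact}(a), so that $1-L_n$ is a Fredholm operator at $\lambda=1$. By Lyapunov--Schmidt reduction, all solutions of $Y=\Phi_n(\lambda,Y)$ near $(1,Y_1)$ lie on a holomorphic graph $Y=Y(\lambda,t)$. Here $t$ ranges over a neighbourhood of $0$ in some $\mathbb C^m$, and $\partial_tY$ is injective. The matrix entries of \eqref{system} become holomorphic functions of $(\lambda,t)$ on a common neighbourhood of $(1,0)$. They define an analytic set $\mathcal Z$, which contains the continuous curve corresponding to $\lambda\mapsto Y_\lambda$.

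At the points of this curve with $\lambda>1$, the $t$-derivatives of the equations have no common kernel, by Lemma \ref{compact}(b). So $\mathcal Z$ has dimension at most one there. Near $(1,0)$ the set $\mathcal Z$ has finitely many irreducible components, each of pure dimension, and those of dimension one meet only at $(1,0)$. The curve therefore lies in a single component of dimension one. Puiseux's theorem now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
Let $m\ge2$. The kernel $[G_\lambda^m]_K$ is a constant multiple of the $(m-1)$-st derivative of $Y_\lambda$. So it has a leading term $Z(\lambda-1)^\alpha$ with $0\ne Z\in\BB$. As $G_\lambda^m$ is a positive operator, $|Z(x,y)|\le\tau(Z)$. Thus $\tau(Z)>0$ and
\begin{equation}\label{normtrace}
\|[G_\lambda^m]_K\|\le C_m\,\tau(G_\lambda^m)\qquad\text{for $\lambda>1$ near $1$.}
\end{equation}

Now let $m\ge3$. The trace $\tau(G_\lambda^m)$ counts closed paths with $m$ marked points. The first three marks cut such a path into three arcs, and each arc passes within $\Delta$ of the centre of these marks. Cutting the path at three such visits gives
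\[
\tau(G_\lambda^m)\le C\sum_{a+b=m+1,\ a,b\ge2}\tau\bigl([G_\lambda^2]_K[G_\lambda^a]_K[G_\lambda^b]_K\bigr).
\]
Together with \eqref{normtrace} this yields
\begin{equation}\label{tripod}
\tau(G_\lambda^m)\le C_m'\,B(\lambda)\sum_{a+b=m+1,\ a,b\ge2}\tau(G_\lambda^a)\,\tau(G_\lambda^b).
\end{equation}

If $B(1)$ were finite, induction would show that all derivatives of $\tau(G_\lambda)$ stay bounded as $\lambda\downarrow1$. Its Puiseux series would then be an ordinary power series. This contradicts Pringsheim's theorem, since $\|P\|=1$. Hence $B(\lambda)\sim b(\lambda-1)^{-\alpha}$ with $\alpha,b>0$. Since $B'(\lambda)=-2\tau(G_\lambda^3)$, the case $m=3$ of \eqref{tripod} gives $\alpha+1\le3\alpha$. Lemma \ref{sphere} gives $\alpha\le1/2$. So $\alpha=1/2$.

Each $G_\lambda^2(x,y)$ has a Puiseux expansion, because $K$ was arbitrary, and it is comparable to $B(\lambda)$ by (F1). This proves the first assertion.

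Let $\nu$ be the spectral measure of $P$ at a vector $f=\delta_x\pm\delta_y$. We have shown that
\[
\int(\lambda-s)^{-2}\,d\nu(s)=(c_f+o(1))(\lambda-1)^{-1/2},\qquad c_f=\sum_{u,v}f(u)f(v)c(u,v).
\]
Karamata's Tauberian theorem for Stieltjes transforms \cite[\S1.7]{BGT} gives $\nu([1-t,1])=(c'c_f+o(1))t^{3/2}$ with a universal $c'>0$. If $P$ is aperiodic, then $P^k-\varepsilon I$ has non-negative entries for some odd $k$ and some $\varepsilon>0$. Its norm is then the top of its spectrum, $1-\varepsilon$, so $-1$ is not in the spectrum of $P$. Hence $\langle P^nf,f\rangle=(c''c_f+o(1))n^{-3/2}$ with a universal $c''>0$. Polarization finishes the proof.
\end{proof}

We return to the tree setting of Section \ref{sec:RW}. The next lemma with $Y=T$ proves Corollary \ref{cortree}, by (F1), (F2) and Theorem \ref{tight}.

\begin{Lemma}\label{treetight}
Let the edge stabilizers of $T$ be amenable, and let $Y$ be a subtree whose stabilizer has finitely many orbits on it. If $\|P_v\|<1$ for all $v\in Y$, then $P_Y$ is tight on $X_Y$.
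\end{Lemma}

\begin{proof}
By (F3), each $K_{e,u}$ has summable rows. So \eqref{Pv} and the Schur test show that $P_v$ belongs to the algebra $\A$ of $\Lambda_v$. The same then holds for $G|_{V_v}=\sum_nP_v^n$. Each point lies in boundedly many $V_v$, so $\widehat G=\sum_{v\in Y}G|_{V_v}$ belongs to the algebra $\A$ of the stabilizer of $Y$. Cutting paths at their successive visits to the sets $V_e$ gives $G(x,y)\le\widehat G^{\,m}(x,y)$ whenever $x$ and $y$ are within distance $k$ in $X_Y$, where $m$ depends only on $k$.
\end{proof}

\section{Excursions from a Cusp}\label{sec:cusp}

In this section $\Lambda$ is a torsion-free, non-uniform lattice in $\mathrm{Isom}^+(\mathbb H^{m+1})$, where $m\in\{1,2\}$. A \emph{cusp} is a parabolic fixed point $c$; its stabilizer is $\Lambda_c\cong\Z^m$. To each cusp we assign, equivariantly, a non-empty set $E_c\subset V$ consisting of finitely many $\Lambda_c$-orbits. Each point lies in boundedly many of these sets.

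Fix $D\ge1$, and join $x$ and $y$ in $X$ if $|x-y|\le D$ or if both lie in one $E_c$. This graph is equivariantly quasi-isometric to the relative Cayley graph of $\Lambda$. So it is hyperbolic and the action is acylindrical \cite[Proposition 5.2]{osin}. Let $P$ be any walk kernel carried by $X$. It may make arbitrarily long jumps inside the sets $E_c$.

Fix a cusp $c$ and write $E=E_c$. For $a\in E$, let $H(x,a)$ be the total weight of the paths from $x$ to $a$ that meet $E$ only in their last point. Put
\[
h(x)=\sum_{a\in E}H(x,a),\qquad K^\circ(a',a)=\sum_{x\notin E}P(a',x)H(x,a)\quad(a,a'\in E).
\]

\begin{Prop}\label{cusp}
There is a constant $C$, depending on $P$ only through a minorant, such that
\[
\textup{(a)}\quad K^\circ(a',a)\le Ce^{-|a'-a|/C},\qquad\qquad\textup{(b)}\quad\sum_{x\in\Lambda_c\backslash V}h(x)^2\le C\,B(1).
\]
\end{Prop}

\begin{proof}
By monotone convergence we may assume $\|P\|<1$.

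\emph{Step 1: geometry.} Map $V$ equivariantly into $\mathbb H^{m+1}$, and place $c$ at infinity in the upper half-space. Let $\Psi_c:V\to\R^m$ be the horizontal coordinate, normalized so that $\Lambda_c$ acts by the translations of $\Z^m$. Put $\omega_c(x)=e^{-\beta d(x,E_c)}$. For a small enough $\beta>0$,
\begin{equation}\label{grad}
|\Psi_c(x)-\Psi_c(y)|\le C\omega_c(x)\quad\text{for every edge $\{x,y\}$ of $X$ not contained in $E_c$.}
\end{equation}
To see this, let $t$ be the Euclidean height of $x$ if $|x-y|\le D$. If instead $x,y\in E_{c'}$ with $c'\ne c$, let $t$ be the Euclidean diameter of the horoball at $c'$ in a fixed invariant family. In both cases $t\le C$, and the left side of \eqref{grad} is at most $Ct$. A vertical segment of length $\log(1/t)+O(1)$ leads to the horoball at $c$. The natural map from $\mathbb H^{m+1}$ to $X$ is coarsely Lipschitz, so $d(x,E_c)\le C\log^+(1/t)+C$. This proves \eqref{grad}.

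A geodesic of $X$ has at most $2k+2$ vertices within distance $k$ of $E_c$. By \eqref{grad}, there is therefore a $J_0$ such that $\Psi_c$ varies by less than $J_0$ along any geodesic with no edge in $E_c$. Let $\mathcal C(x,y)$ be the set of cusps with $|\Psi_c(x)-\Psi_c(y)|\ge J_0$, and fix a geodesic $x=x_0,x_1,\dots,y$. For each $c\in\mathcal C(x,y)$ some edge $\{x_i,x_{i+1}\}$ lies in $E_c$, and then $d(x,E_c)\ge i-1$. Also $d(x,y)\le d(x,E_c)+d(y,E_c)+1$. Hence
\[
\sum_{c\in\mathcal C(x,y)}\omega_c(x)\le C,\qquad\sum_{c\in\mathcal C(x,y)}\omega_c(x)\omega_c(y)\le Cd(x,y)e^{-\beta d(x,y)}.
\]

We now drop the index $c$. For $j\in\Z^m$ let $Q_j=\Psi^{-1}(j+[0,1)^m)$. The set $Q_0$ is a fundamental domain for $\Lambda_c$. Put
\[
\gamma_j(x)^2=\sum_{y\in Q_j}\omega(y)G(x,y)^2,\qquad g_j^2=\sum_{x\in Q_0}\omega(x)\gamma_j(x)^2 .
\]
Group the pairs $(x,y)$ into $\Lambda$-orbits. Different pairs in one orbit with $x\in Q_0$ correspond to different cusps. So the two bounds above and Lemma \ref{sphere} give
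\begin{equation}\label{HS}
\sum_{|j|\ge J_0+2}\ \sum_{x\in Q_0}\gamma_j(x)^2\le CB(1),\qquad\sum_{|j|\ge J_0+2}g_j^2\le C.
\end{equation}

\emph{Step 2: a finite-size inequality.} For $a\in E$ let $f_j(a)$ be the norm of $\omega^{1/2}H(\cdot,a)$ in $\ell^2(Q_j)$. Since $H\le G$, Lemma \ref{sphere} gives $f_j(a)\le C$.

Fix $j$ and a large integer $J$. Let $\chi$ be a $1$-Lipschitz function of $\Psi$ with values in $[0,1]$, equal to $1$ where $|\Psi-j|\le J$ and to $0$ where $|\Psi-j|\ge J+1$. Let $G^E$ be the Green function of the walk killed on $E$. The function $H(\cdot,a)$ is harmonic off $E$. Applying $1-P$ to $\chi H(\cdot,a)$ therefore gives, for $x\in Q_j$,
\[
H(x,a)=\chi(a)H(x,a)+\sum_{u\notin E}\sum_vG^E(x,u)P(u,v)\bigl(\chi(u)-\chi(v)\bigr)H(v,a).
\]
By \eqref{grad}, each non-zero term has $|\Psi(u)-\Psi(v)|\le C$ and $|\chi(u)-\chi(v)|\le C\sqrt{\omega(u)\omega(v)}$. Moreover $u\in Q_{j+i}$ for some $i$ in the shell $I_J=\{i:\bigl||i|-J\bigr|\le C_0\}$. Put $f_j^*(a)=\max_{|i|\le J+2C_0}f_{j+i}(a)$, with $C_0$ a large enough constant. The Cauchy--Schwarz inequality and $\|P\|\le1$ give
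\begin{equation}\label{SL}
H(x,a)\le\chi(a)G(x,a)+C_1f_j^*(a)\sum_{i\in I_J}\gamma_{j+i}(x)\qquad(x\in Q_j),
\end{equation}
where $C_1$ does not depend on $J$.

As $m\le2$, we have $(\sum_{i\in I_J}g_i)^2\le CJ\sum_{i\in I_J}g_i^2$. By \eqref{HS} and the divergence of $\sum1/J$, we can choose $J\ge J_0+C_0+2$, below a uniform bound, such that $C_1\sum_{i\in I_J}g_i\le1/2$. If $|j-\Psi(a)|\ge J+1$, then $\chi(a)=0$, and \eqref{SL} yields $f_j(a)\le f_j^*(a)/2$. By iteration,
\begin{equation}\label{decay}
f_j(a)\le Ce^{-|j-\Psi(a)|/C}.
\end{equation}

\emph{Step 3: conclusion.} The points $x$ in the sum defining $K^\circ(a',a)$ satisfy $\omega(x)\ge e^{-\beta}$ and $|\Psi(x)-\Psi(a')|\le C$. So (a) follows from \eqref{decay} and $\|P(a',\cdot)\|_2\le1$. For (b), sum \eqref{SL} with $j=0$ over $a\in E$. By \eqref{decay}, for $x\in Q_0$,
\[
h(x)\le\sum_{a\in E,\ |\Psi(a)|\le J+1}G(x,a)+C\sum_{i\in I_J}\gamma_i(x).
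\]
Both sums have boundedly many terms. Now square, sum over $Q_0$ and use \eqref{HS}.
\end{proof}

For $m=1$ the group $\Lambda$ is free, and we need a lower bound for $B$ that tolerates heavy tails. We say that $P$ has \emph{Cauchy tails} if $\sum_{|y-x|\ge L}P(x,y)\le A/L$ for some $A$ and all $x\in V$ and $L\ge1$.

\begin{Prop}\label{free}
Let $m=1$. If $P$ has Cauchy tails and $\|P\|=1$, then $B(1+t)\ge ct^{-1/2}$ for $0<t\le1$.
\end{Prop}

\begin{proof}
We first consider a walk kernel $P$ with Cauchy tails and $\|P\|<1$, and prove that
\begin{equation}\label{TB}
\tau(G^3)\le C\,\tau(G^2)^3,
\end{equation}
where $C$ depends on $P$ only through $A$ and a minorant.

By Proposition \ref{cusp}(a), the kernel $P_E=P|_E+K^\circ$ has Cauchy tails. Its Fourier transform along $\Lambda_c\cong\Z$ is a Hermitian matrix $\widehat P_E(\theta)$, whose top eigenvalue at $\theta=0$ is $\|P_E\|$. Testing against the Perron vector shows that the top eigenvalue at $\theta$ is at least $\|P_E\|-C|\theta|$. By Lemma \ref{sphere} and Plancherel's formula,
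\[
C\ge\sum_{a\in\Lambda_c\backslash E}\sum_{b\in E}G(a,b)^2=\frac1{2\pi}\int_{-\pi}^\pi\operatorname{Tr}\bigl(1-\widehat P_E(\theta)\bigr)^{-2}d\theta\ge\frac c{1-\|P_E\|}.
\]
Thus $\|G|_E\|\le C$. Next, $|Hf(x)|^2\le h(x)\sum_aH(x,a)|f(a)|^2$, and $\sum_xh(x)H(x,a)\le\sum_{x\in\Lambda_c\backslash V}h(x)^2$ for each $a$. So $H:\ell^2(E)\to\ell^2(V)$ satisfies $\|H\|^2\le C\tau(G^2)$, by Proposition \ref{cusp}(b). Since $G\one_E=H\,G|_E$, we obtain
\begin{equation}\label{GE}
\|G\one_E\|^2\le C\tau(G^2).
\end{equation}

Map $V$ equivariantly onto the vertices of a Cayley tree of $\Lambda$. Let $P^\times$ be the restriction of $P$ to the pairs whose geodesic in this tree contains the vertex $1$, plus the identity on the fibre over $1$. Each $E_c$ lies in a bounded neighbourhood of the axis of $\Lambda_c$, and only finitely many of these axes meet a given ball. So $P^\times$ is supported on $S\times S$, where $S$ is the union of a finite set and finitely many sets $E_c$. Its support contains $O(r)$ pairs at distance $r\geq1$. The numbers $p_r=\max_{|x-y|=r}P(x,y)$ satisfy $rp_r\le A$ and $\sum_rp_r\le C$. The squared Hilbert--Schmidt norm of $P^\times$ is therefore at most $C+C\sum_rrp_r^2\le C'$.

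Every orbit of triples in $V$ has one representative whose median in the tree is $1$. For two points $x,y$ of such a triple, $G(x,y)\le(GP^\times G)(x,y)$. Hence
\[
\tau(G^3)\le\operatorname{Tr}\bigl((P^\times G^2)^3\bigr)\le\|P^\times\|_{\mathrm{HS}}^3\,\|G\one_S\|^6 .
\]
With \eqref{GE} this proves \eqref{TB}.

Now let $\|P\|=1$. Let $P^{[\ell]}$ be the restriction of $P$ to $\{|x-y|\le\ell\}$, and let $\varrho_\ell$ be its norm, so that $\varrho_\ell\uparrow1$. Put $B_\ell(\lambda)=\tau((\lambda-P^{[\ell]})^{-2})$. For large $\ell$, apply \eqref{TB} to $P^{[\ell]}/\lambda$. This gives $(B_\ell^{-2})'\le C$ on $(\varrho_\ell,2]$, with $C$ independent of $\ell$.

The kernel $P^{[\ell]}/\varrho_\ell$ is carried by a locally finite quasi-tree, on which it is tight by Lemma \ref{sphere}. So $B_\ell(\lambda)\to\infty$ as $\lambda\downarrow\varrho_\ell$, by Theorem \ref{tight}. Therefore $B(1+t)\ge B_\ell(1+t)\ge c(1+t-\varrho_\ell)^{-1/2}$. Let $\ell\to\infty$.
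\end{proof}

\section{The Case of Seifert Pieces}\label{sec:seifert}

We refer to \cite{AFW} for the facts about 3-manifolds that we use. Let $N$ be a compact, orientable, irreducible 3-manifold with empty or toroidal boundary, which is neither Seifert fibred nor a Sol manifold. It has a finite cover in which every JSJ piece is either hyperbolic or a product $\Sigma\times S^1$ with $\chi(\Sigma)<0$; see \cite{hempel,AFW}. Let $\Lambda$ be the fundamental group of this cover and $T$ the Bass--Serre tree of its JSJ decomposition.

The edge groups are isomorphic to $\Z^2$. At a Seifert vertex we have $\Lambda_v=F_v\times\langle z_v\rangle$, where $F_v=\pi_1\Sigma$ is a non-uniform lattice in $\mathrm{Isom}^+(\mathbb H^2)$ whose cusps correspond to the boundary curves. The fibres $z_u,z_v$ of adjacent Seifert vertices are linearly independent in the edge group. Two edge groups at a vertex meet in the fibre if the vertex is Seifert, and trivially if it is hyperbolic. So paths with three edges have trivial stabilizer, and the action on $T$ is acylindrical \cite{MO}. It is non-elementary unless $T$ is a point.

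Let $P$ be a walk kernel of finite range on a free $\Lambda$-set $V$ with finitely many orbits. We use the notation of \eqref{Pv}.

\begin{Th}\label{seifert}
For every Seifert vertex $v$ we have $\|P_v\|<1$.
\end{Th}

If $u$ is a hyperbolic vertex of $T$ with at least one cusp, then Section \ref{sec:cusp} applies to $P_u$, with the sets $V_e$ as the sets $E_c$. If $u$ is a Seifert vertex, it applies to the image $\bar P_u$ of $P_u$ on $\langle z_u\rangle\backslash V_u$, with the sets $\langle z_u\rangle\backslash V_e$. By (F3), $\|\bar P_u\|=\|P_u\|$. For cusps that come from the boundary of the manifold, we choose the sets $E_c$ arbitrarily. When we speak of a kernel on $V_e$ \emph{modulo} $z$, we mean its image on $\langle z\rangle\backslash V_e$.

\begin{Lemma}\label{exp}
If $u$ is hyperbolic, then $K_{e,u}$ has exponential tails. If $u$ is Seifert, then $K_{e,u}$ has exponential tails modulo $z_u$.
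\end{Lemma}

\begin{proof}
Observe a path counted by $K_{e,u}$ at its visits to $V_u$. The result is either a $P_u$-path with non-empty interior outside $V_e$, or a single jump belonging to another edge $f$ at $u$. Paths of the first kind are controlled by Proposition \ref{cusp}(a). Jumps of the second kind stay in $V_e\cap V_f$. These sets have uniformly bounded diameter, modulo $z_u$ in the Seifert case.
\end{proof}

Lemma \ref{exp} says nothing about jumps along the fibre $z_u$. Seen from an adjacent Seifert vertex $v$, such jumps may also move along $z_v$. We remove this effect by a change of coordinate.

Let $v$ be a Seifert vertex. The boundary curves of $\Sigma$ are pairwise non-commensurable, so a homogeneous quasimorphism of $F_v$ can take arbitrary prescribed values on them. (Use the counting quasimorphisms \cite{brooks} of their high powers.) Adding the projection to $\langle z_v\rangle$, we obtain as in \cite{HRSS} a homogeneous quasimorphism $\zeta_v$ of $\Lambda_v$ with
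\[
\zeta_v(z_v)=1,\qquad\zeta_v(z_u)=0\quad\text{for every Seifert neighbour $u$ of $v$.}
\]
It is invariant under conjugation and is a homomorphism on abelian subgroups.

Let $A$ be either $\langle z_v\rangle$ or an edge group at $v$. Choose $\xi:V_v\to\R$ such that $\xi(ax)=\zeta_v(a)+\xi(x)$ for $a\in A$, and such that $\xi(\gamma o)-\zeta_v(\gamma)$ is bounded in $\gamma\in\Lambda_v$ for each $o\in V_v$. Then $\xi$ changes by a bounded amount along the steps of $P$. Along a jump of $K_{e,u}$ with displacement $\gamma\in\Lambda_e$, it changes by $\zeta_v(\gamma)+O(1)$. By Lemma \ref{exp} and the choice of $\zeta_v$, there is therefore a $\sigma>0$ with
\[
\sum_yP_v(x,y)\bigl(\xi(y)-\xi(x)\bigr)^2\le2\sigma\qquad\text{for all }x\in V_v.
\]
For $\theta\in\R$ define a self-adjoint operator on $\ell^2(A\backslash V_v)$ by
\begin{equation}\label{twisted}
\Pi_\theta(Ax,Ay)=\sum_{a\in A}P_v(x,ay)\,e^{i\theta(\xi(ay)-\xi(x))}.
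\end{equation}
We have $|\Pi_\theta|\le\Pi_0$ entrywise and $\|\Pi_0\|\le1$. Since $1-\cos t\le t^2/2$,
\begin{equation}\label{twist}
\langle(\lambda-\Pi_\theta)f,f\rangle\le\langle(\lambda+\sigma\theta^2-\Pi_0)f,f\rangle\qquad\text{for all \emph{real} }f.
\end{equation}

\begin{Lemma}\label{cauchy}
For every Seifert vertex $v$, the kernel $\bar P_v$ has Cauchy tails.
\end{Lemma}

\begin{proof}
By \eqref{Pv} and Lemma \ref{exp}, it is enough to show that $K_{e,u}$ has Cauchy tails modulo $z_v$ when $e=[u,v]$ and $u$ is Seifert. Apply the construction above at the vertex $u$, with $A=\Lambda_e$. For $\lambda\in(1,2]$ put
\[
q(\lambda,\theta)=\min\bigl\{\langle(\lambda-\Pi_\theta)f,f\rangle:\ f\in\ell^2(\Lambda_e\backslash V_u),\ f=1\text{ on }\Lambda_e\backslash V_e\bigr\}.
\]
Let $K_\lambda$ be the kernel $(P_u)_{V_e,\lambda}$ of (F2). The minimum is the value of the Schur complement at the constant vector. So
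\[
q(\lambda,\theta)-q(\lambda,0)=\sum_{a\in\Lambda_e\backslash V_e}\ \sum_{b\in V_e}K_\lambda(a,b)\Bigl(1-\cos\theta\bigl(\xi(b)-\xi(a)\bigr)\Bigr).
\]

The minimizer for $q(s,0)$ is the real function $h_s$ which Section \ref{sec:cusp} associates with $\bar P_u/s$, and $\partial_sq(s,0)=\|h_s\|^2$. By Proposition \ref{cusp}(b) and Lemma \ref{sphere}, $\|h_s\|^2\le C(s-1)^{-1/2}$. For small $\theta$ and $\lambda$ near $1$, inequality \eqref{twist} now gives
\[
q(\lambda,\theta)-q(\lambda,0)\le q(\lambda+\sigma\theta^2,0)-q(\lambda,0)=\int_\lambda^{\lambda+\sigma\theta^2}\|h_s\|^2\,ds\le C|\theta|.
\]
Let $\lambda\downarrow1$ and average over $\theta\in[0,2/L]$. We find that the jumps of $K_1$ with $|\xi(b)-\xi(a)|\ge L$ have total weight at most $C/L$. The homomorphism $\zeta_u|_{\Lambda_e}$ is non-zero and vanishes on $z_v$, so $\xi$ measures the displacement modulo $z_v$. Since $K_{e,u}\le K_1$, the lemma follows.
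\end{proof}

\begin{proof}[Proof of Theorem \ref{seifert}]
Suppose that $\|P_v\|=1$. Take $A=\langle z_v\rangle$, so that $\Pi_0=\bar P_v$, and put $R_\theta(\lambda)=(\lambda-\Pi_\theta)^{-1}$. Fix $o\in V_v$ and denote its orbit under $A$ by $o$ as well. Lemma \ref{cauchy}, Proposition \ref{free} and (F1) give
\[
\|R_0(s)\delta_o\|^2\ge c(s-1)^{-1/2}\qquad(1<s\le2).
\]

The entry $R_\theta(\lambda)(o,o)$ is the supremum over $f$ of $2\operatorname{Re}f(o)-\langle(\lambda-\Pi_\theta)f,f\rangle$. So \eqref{twist} gives $R_\theta(\lambda)(o,o)\ge R_0(\lambda+\sigma\theta^2)(o,o)$. On the other hand, $R_\theta(s)(o,o)\le R_0(s)(o,o)$, because $|\Pi_\theta|\le\Pi_0$. With $t=\sigma\theta^2$ we obtain
\[
2t\,\|R_\theta(\lambda)\delta_o\|^2\ge R_\theta(\lambda)(o,o)-R_\theta(\lambda+2t)(o,o)\ge\int_{\lambda+t}^{\lambda+2t}\|R_0(s)\delta_o\|^2\,ds .
\]
Hence $\|R_\theta(\lambda)\delta_o\|^2\ge c/|\theta|$ for $\sqrt{\lambda-1}\le|\theta|\le\theta_0$, where $\theta_0>0$ is fixed. By Plancherel's formula along $\langle z_v\rangle$,
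\[
\sum_{y\in V_v}G(o,y)^2\ge\|(\lambda-P_v)^{-1}\delta_o\|^2=\frac1{2\pi}\int_{-\pi}^\pi\|R_\theta(\lambda)\delta_o\|^2\,d\theta\ge c\log\frac{\theta_0}{\sqrt{\lambda-1}}.
\]
The right side tends to infinity as $\lambda\downarrow1$. But $T$ is not a point, and $V_v$ is bounded in $X_T$. So the left side is finite by Lemma \ref{sphere}, which is a contradiction.
\end{proof}

\section{The Remaining Cases}\label{sec:rest}

\subsection{Seifert Fibred Manifolds}

The fundamental group of a compact Seifert manifold is of one of two kinds. Either it is virtually nilpotent, with growth of degree at most $4$. Or it has a normal infinite cyclic subgroup $Z=\langle z\rangle$ with non-elementary hyperbolic quotient, and $Z$ is undistorted \cite{gersten}.

\begin{Lemma}\label{RD}
Let $\Lambda$ be such a group, and let $P$ be a walk kernel of finite range with $\|P\|=1$. Let $\nu$ be its spectral measure with respect to $\tau$. Then
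\begin{equation}\label{RDbound}
\int\bigl(1+r^2(1-s)\bigr)^{-4}d\nu(s)\ge cr^{-4}\qquad(r=1,2,\dots).
\end{equation}
In particular $B(1)=\infty$.
\end{Lemma}

\begin{proof}
A function $f\ge0$ supported on the ball of radius $r$ in $\Lambda$ has convolution norm at most $Cr^2\|f\|_2$. In the virtually nilpotent case this follows from the Cauchy--Schwarz inequality. In the other case let $\bar f$ be the image of $f$ on $\Lambda/Z$. It has the same convolution norm by (F3), and this norm is at most $Cr^{3/2}\|\bar f\|_2$ by the Haagerup inequality for hyperbolic groups, see \cite{nica}. Since $Z$ is undistorted, $\|\bar f\|_2\le Cr^{1/2}\|f\|_2$.

Define $p_r(\cos\vartheta)=\bigl(\sin(r\vartheta/2)/(r\sin(\vartheta/2))\bigr)^4$. This polynomial has degree less than $2r$ and satisfies $p_r(1)=1$ and $p_r(s)^2\le C(1+r^2(1-s))^{-4}$ on $[-1,1]$. Applying the norm bound to the entries of $p_r(P)$ gives $1\le\|p_r(P)\|^2\le Cr^4\int p_r^2\,d\nu$, which proves \eqref{RDbound}. If $B(1)=\int(1-s)^{-2}d\nu$ were finite, the integral in \eqref{RDbound} would be $o(r^{-4})$ by dominated convergence.
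\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $P(x,y)=\mu(x^{-1}y)/\varrho$. Define $\Pi_\theta$ on $\ell^2(Z\backslash\Gamma)$ as in \eqref{twisted}, using any $\xi$ with $\xi(zx)=\xi(x)+1$, and let $o$ be the coset $Z$. By (F3) and Gou\"ezel's theorem \cite{gou} on $\Gamma/Z$, we have $\Pi_0^{n}(o,o)\le Cn^{-3/2}$.

By aperiodicity, there are $k$ and $\varepsilon>0$ with $\varrho^{-k}\mu^{(k)}\ge\varepsilon(2\delta_e+\delta_z+\delta_{z^{-1}})$. The right side contributes the scalar $\varepsilon(2+2\cos\theta)$ to $\Pi_\theta^k$. The remainder is dominated entrywise by $\Pi_0^k-4\varepsilon I$, which has norm $1-4\varepsilon$. Thus $\|\Pi_\theta\|\le e^{-c\theta^2}$ for $|\theta|\le\pi$. With $m=\lfloor n/3\rfloor$,
\[
P^n(e,e)=\frac1{2\pi}\int_{-\pi}^\pi\Pi_\theta^n(o,o)\,d\theta\le\Pi_0^{2m}(o,o)\int_{-\pi}^\pi e^{-cm\theta^2}d\theta\le Cn^{-2}.
\]
It follows that $\nu([1-t,1])\le Ct^2$. So the range $1-s\ge L/r^2$ contributes at most $CL^{-2}r^{-4}$ to the integral in \eqref{RDbound}. For a large fixed $L$ we get $\nu([1-L/r^2,1])\ge cr^{-4}/2$. As $-1$ is not in the spectrum of $P$, this gives $P^n(e,e)\ge cn^{-2}$.
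\end{proof}

\subsection{Graph Manifolds}

Suppose that $M$ is prime and not Seifert fibred, and that all its JSJ pieces are Seifert. Apply Section \ref{sec:seifert} with $N=M$, $V=\Gamma$ and $P(x,y)=\mu(x^{-1}y)/\varrho$. By Theorem \ref{seifert} and Lemma \ref{treetight}, $P$ is tight on $X_T$. Theorem \ref{tight} then proves Theorem \ref{main}(a) for $M$.

\subsection{Hyperbolic Pieces and Connected Sums}

In all other cases of Theorem \ref{main}(a), $M$ is not prime or has a hyperbolic piece. Then $\Gamma$ is a non-elementary relatively hyperbolic group; see \cite{dah,BW,AFW}, and \cite{DS} for combining this with the free product decomposition. In the notation of Section \ref{sec:seifert}, applied to the prime summands, each parabolic subgroup $\mathcal P$ is commensurable with a conjugate of one of the following groups:
\begin{itemize}
\item[(i)] the fundamental group of a Seifert fibred prime summand;
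\item[(ii)] the stabilizer of a maximal subtree $Y\subset T$ consisting of Seifert vertices;
\item[(iii)] the group of a torus that separates two hyperbolic pieces, or that is a boundary component of the manifold lying in a hyperbolic piece.
\end{itemize}

We use Dussaule's theorem \cite[Theorem 1.1]{dus}: \emph{if $\mu$ is a random walk on a non-elementary relatively hyperbolic group, and the first return kernel of $\mu/\varrho$ to each parabolic subgroup has norm less than $1$, then $\mu^{(n)}(x)\sim C_x\varrho^nn^{-3/2}$ with $C_x>0$.} When there are no parabolic subgroups, this is Gou\"ezel's theorem \cite{gou}. By (F2), it remains to show that $G|_{\mathcal P}$ is bounded. Lemma \ref{sphere}, applied to the relative Cayley graph of $\Gamma$, gives
\begin{equation}\label{bubble}
\sum_{y\in\mathcal P}G(e,y)^2<\infty.
\end{equation}

Let $N$ be the prime summand to which $\mathcal P$ belongs. If $M$ is not prime, use \eqref{Pv} for the Bass--Serre tree of the prime decomposition. Its edge groups are trivial, so the sets $V_e$ are finite. The kernel induced on a suitable neighbourhood $V$ of $\pi_1(N)$ is therefore a walk kernel of finite range, with Green function $G|_V$. We now call this kernel $P$. If $M$ is prime, we keep $V=\Gamma$ and the original kernel. By (F1) we may replace $\mathcal P$ by $V$, by $V_Y$, or by the set $E_c$ of the torus, according to the type of $\mathcal P$.

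\emph{Type} (i). If $\|P\|=1$, then Lemma \ref{RD} contradicts \eqref{bubble}.

\emph{Type} (ii). If $Y$ is a single vertex, then $\|P_Y\|<1$ by Theorem \ref{seifert}. Otherwise the stabilizer of $Y$ is the group of a graph manifold, and it acts on $Y$ acylindrically and non-elementarily. By Theorem \ref{seifert} and Lemma \ref{treetight}, $P_Y$ is tight. If $\|P_Y\|=1$, then Theorem \ref{tight} gives $\sum_{y\in V_Y}G(o,y)^2=\infty$, contrary to \eqref{bubble}.

\emph{Type} (iii). By Proposition \ref{cusp}(a) and Lemma \ref{exp}, the kernel induced on $E_c$ has exponential tails. It is invariant under $\Z^2$. If it had norm $1$, the top eigenvalue of its Fourier transform would be at least $1-C|\theta|^2$. Since $|\theta|^{-2}$ is not integrable near $0$ in $\R^2$, the Green function would be infinite, contrary to \eqref{bubble}.

In each case $G|_{\mathcal P}$ is bounded. This completes the proof of Theorem \ref{main}. \qed

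\section{Examples and Phase Transitions}\label{sec:ex}

\subsection{Knot Groups and Artin Groups}
By Theorem \ref{main}, all random walks on the group of a non-trivial knot have the same exponent. It is $2$ for torus knots and $3/2$ for all other knots.

The right-angled Artin group of a finite tree of diameter at least $3$ is the group of a graph manifold with boundary. The smallest example is $\langle a,b,c,d\mid[a,b],[b,c],[c,d]\rangle$. Every random walk on such a group obeys an $n^{-3/2}$-law, however strongly its weights favour one of the subgroups $F\times\Z$.

\subsection{Sol Summands}
Let $\Gamma=\Gamma_1*\Gamma_2$, where $\Gamma_1$ is the group of a Sol manifold and $\Gamma_2$ is non-trivial. Consider $\mu=\alpha_1\mu_1+(1-\alpha_1)\mu_2$, where $\mu_i$ is a random walk on $\Gamma_i$. We use the notation of \cite{CG}.

The group $\Gamma_1$ is amenable of exponential growth, so its return probabilities decay faster than any power. This gives $\Psi_1(\theta_1)>0$. As $\alpha_1\to1$ we have $\Psi(\bar\theta)\to\Psi_1(\theta_1)$. For $\alpha_1$ near $1$ it follows, as in \cite[Section 3]{CG}, that $\sum_nn\varrho^{-n}\mu^{(n)}(e)<\infty$. This excludes an $n^{-3/2}$-law. Consequently, if $M$ is not prime and $\pi_1(M)$ is not virtually cyclic, then the $n^{-3/2}$-law holds for all random walks on $\pi_1(M)$ if and only if $M$ has no Sol summand.

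\subsection{Concluding Remarks}
Theorem \ref{main} has no analogue in dimension $4$, where every finitely presented group occurs, including $\Z^5*\Z^5$. The same group shows that the hypotheses on $\mu$ in Theorem \ref{general} and Corollary \ref{cortree} cannot be dropped. For Seifert manifolds we have determined the order of the return probabilities, but not an asymptotic constant. Symmetry of $\mu$ is used throughout.

\end{document}
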